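\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\title{A van Kampen-Flores theorem for Cohen-Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r$ be a power of a prime $p$, and let $(r-1)d\le rn$. Kishimoto and Matsushita proved that the $n$-skeleton of a complex is not almost $r$-embeddable into $\R^d$ if the complex and the complements of its faces satisfy mod $p$ acyclicity conditions which reach degree $r(n+1)-2$. We show that for a simplicial complex, acyclicity is needed only up to degree $2n-1$, whatever $r$ is. This degree is optimal for $r=2$, where the result says that the $n$-skeleton of a $2n$-dimensional $3$-Cohen-Macaulay complex does not embed into $\R^{2n}$. We also obtain a chirality theorem and, for $r\ge3$, a criterion involving the link of a single face.
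\end{abstract}

\maketitle

\section{Introduction}

By a classical result of van Kampen \cite{K} and Flores \cite{F}, there is no embedding $\Delta^{2n+2}_n\to\R^{2n}$. Here and below, $X_n$ is the $n$-skeleton of $X$, all complexes are finite, and $n,d\ge1$ and $r\ge2$ are integers. A regular CW complex is \emph{almost $r$-embeddable} into $\R^d$ if it has a continuous map to $\R^d$ under which the images of $r$ pairwise disjoint faces (closed cells) never have a common point. Suppose $(r-1)d\le rn$. Sarkaria \cite{S} for $r$ a prime, and Volovikov \cite{V} for $r$ a prime power, showed that $\Delta^N_n$ is not almost $r$-embeddable into $\R^d$ for $N=r(n+2)-2$. Blagojevi\'c, Frick and Ziegler \cite{BFZ} obtained this for $N=(r-1)(d+2)$.

Kishimoto and Matsushita \cite{KM} replaced the simplex by any complex with the following property, which was introduced by Hasui, Kishimoto, Takeda and Tsutaya \cite{HKTT}. Write $X(\sigma_1,\ldots,\sigma_i)$ for the subcomplex formed by the faces of $X$ that meet none of $\sigma_1,\ldots,\sigma_i$. A complex is \emph{$a$-acyclic} over a field $\F$ if its reduced homology over $\F$ vanishes in degrees at most $a$. For $a\ge-1$ this includes being non-empty.

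\begin{definition}
Let $k\ge1$ and $a\ge-1$. A regular CW complex $X$ is \emph{$k$-complementary $a$-acyclic} over $\F$ if, whenever $0\le i\le k$ and $\sigma_1,\ldots,\sigma_i$ are pairwise disjoint non-empty faces, $X(\sigma_1,\ldots,\sigma_i)$ is $(a-\sum_j\dim\sigma_j)$-acyclic over $\F$.
\end{definition}

\begin{theorem}[Kishimoto and Matsushita \cite{KM}]
\label{KM}
Let $r$ be a power of a prime $p$, and let $(r-1)d\le rn$. If a regular CW complex $X$ is $(r-1)$-complementary $(r(n+1)-2)$-acyclic over $\Z/p$, then $X_n$ is not almost $r$-embeddable into $\R^d$.
\end{theorem}

The corresponding Tverberg theorem is in \cite{HKTT}, and Karasev and Skopenkov \cite{KS} gave a short exposition of its proof. For $r=2$, there are also criteria of other kinds. One uses the Stiefel-Whitney classes of a triangulated manifold \cite{KM2}, and another uses face numbers; see Adiprasito and Hakavuori \cite{AH}.

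The conclusion of Theorem \ref{KM} concerns faces of dimension at most $n$, but its hypothesis concerns faces of dimension up to $r(n+1)-1$. We ask how far the latter dimension can be lowered. Following Baclawski \cite{B}, call a simplicial complex \emph{$q$-Cohen-Macaulay} if the deletion of fewer than $q$ vertices always leaves a Cohen-Macaulay complex of the same dimension. We will see in Proposition \ref{equivalence} that a simplicial complex $X$ is $k$-complementary $a$-acyclic exactly when $X_{a+1}$ is $(k+1)$-Cohen-Macaulay of dimension $a+1$, and that for simplicial complexes and $a\ge0$,
\begin{equation}
\label{monotone}
k\text{-complementary }a\text{-acyclic}\ \Longrightarrow\ (k+1)\text{-complementary }(a-1)\text{-acyclic}.
\end{equation}
So for a fixed value of $a+k$, the condition becomes weaker as $a$ decreases. There are many complexes for which $a$ is small and $k$ is large.

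\begin{example}
The independence complex of a matroid of rank $a+2$ is $k$-complementary $a$-acyclic if every cocircuit has more than $k$ elements. Indeed, matroid complexes are Cohen-Macaulay, and deleting at most $k$ elements preserves the rank.
\end{example}

\begin{example}
\label{lattice}
Take a geometric lattice of rank $a+3$ in which every line has more than $k$ points, such as the subspace lattice of an $(a+3)$-dimensional vector space over a finite field with at least $k$ elements. By \cite{B}, the order complex of its proper part is $(k+1)$-Cohen-Macaulay, hence $k$-complementary $a$-acyclic.
\end{example}

Our main result is the following.

\begin{theorem}
\label{main}
Let $r$ be a power of a prime $p$, and let $(r-1)d\le rn$. Let $X$ be a regular CW complex which is $k$-complementary $a$-acyclic over $\Z/p$, where
\[
a\ge2n-1\quad\text{and}\quad a+k\ge(r-1)(d+2)-1.
\]
If $X$ is a simplicial complex, or if $k=r-1$, then $X_n$ is not almost $r$-embeddable into $\R^d$.
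\end{theorem}

Theorem \ref{KM} is the case $(a,k)=(r(n+1)-2,r-1)$, and the argument in \cite[Section 5]{KM} already gives the whole case $k=r-1$. What is new is that for a simplicial complex, $a$ can be lowered to $2n-1$, a number independent of $r$, with no increase in $a+k$. In terms of Cohen-Macaulay complexes, this reads as follows.

\begin{corollary}
Let $r$ be a power of a prime $p$, and let $(r-1)d\le rn$. Let $X$ be a simplicial complex of dimension at least $2n$ which is $q$-Cohen-Macaulay over $\Z/p$, where $q\ge2$. If $q+\dim X>(r-1)(d+2)$, then $X_n$ is not almost $r$-embeddable into $\R^d$.
\end{corollary}

\begin{corollary}
If a simplicial complex of dimension $2n$ is $3$-Cohen-Macaulay over $\Z/2$, then its $n$-skeleton does not embed into $\R^{2n}$.
\end{corollary}

The class of $n$-skeleta obtained in this way is strictly larger than before, for every $r$. The graph of a simplicial complex satisfying the hypothesis of Theorem \ref{KM} contains a clique on $r(n+1)$ vertices, whereas in Example \ref{lattice} with $a=2n-1$, cliques have at most $2n+1$ vertices.

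In Section \ref{Sharpness} we show that the bound on $a+k$ is optimal for every $r$ when $n<d$. For $r=2$ and $d=2n$, the bound $a\ge2n-1$ is optimal too, and the case $(a,k)=(2n-1,2)$ is false for general regular CW complexes. For $r\ge3$ we do not determine the optimal bound on $a$. When $n=\lceil(r-1)d/r\rceil$, it lies between $n-1$ and $2n-1$.

We deduce Theorem \ref{main} from a statement on the $r$-fold deleted join $D_r(X_n)$, whose definition is recalled in Section \ref{Deleted join}. It holds for every $r$.

\begin{theorem}
\label{acyclic}
Let $X$ be a regular CW complex which is $k$-complementary $a$-acyclic over a field $\F$, where $a\ge2n-1$. If $X$ is a simplicial complex, or if $k=r-1$, then $D_r(X_n)$ is $\min\{r(n+1)-2,\,a+k-r+1\}$-acyclic over $\F$.
\end{theorem}

For $a+k\ge r(n+2)-3$, the reduced homology of $D_r(X_n)$ is thus concentrated in the top degree. When $X$ is a simplex, $D_r(X_n)$ is a multiple chessboard complex, and the corresponding connectivity bound is due to Joji\'c, Vre\'cica and \v{Z}ivaljevi\'c \cite{JVZ}. The arguments of \cite{HKTT,KS,KM} fix $r-1$ faces and use the acyclicity of the one remaining factor, which is why they need a degree proportional to $r$. Our main step, Proposition \ref{refined}, shows that all $r$ factors contribute at once, each with about half of its acyclicity.

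We give two further results. An embedding into a Euclidean space is \emph{chiral} if no homotopy through embeddings joins it to its composite with a reflection. The following was proved by Frick and Harrison \cite{FH} for a simplex, and in \cite{KM} for $(a,k)=(2n,1)$.

\begin{theorem}
\label{chiral}
Let $X$ be a simplicial complex which is $k$-complementary $a$-acyclic over $\Z/2$, where $a\ge2n-1$ and $a+k\ge2n+1$. Then all embeddings $X_n\to\R^{2n+1}$ are chiral.
\end{theorem}

For $r\ge3$, it is enough to examine one link.

\begin{theorem}
\label{local}
Let $r\ge3$ be a power of a prime $p$. Suppose that a simplicial complex $X$ has a face with $b\ge0$ vertices whose link is $k$-complementary $a$-acyclic over $\Z/p$, where $(r-2)(a+2)\ge2k-1$.
\begin{enumerate}
\item If $a+b+k\ge(r-1)(d+1)-1$, then $X$ is not almost $r$-embeddable into $\R^d$.
\item If $a+b+k\ge(r-1)(d+2)-1$ and $(r-1)d\le rn$, then $X_n$ is not almost $r$-embeddable into $\R^d$.
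\end{enumerate}
\end{theorem}

For example, the conclusion of Theorem \ref{KM} holds for $r\ge3$ as soon as one face with $r(n+1)-3$ vertices has an $(r-1)$-complementary $1$-acyclic link. Taking $b=0$ in (1) gives a Tverberg theorem with $a=2d$, to be compared with $a=(r-1)d-1$ in \cite{HKTT}. The case $a=-1$ of (1) is a result of Hell \cite{H}.

\section{Complementary acyclicity}

In this section we express complementary acyclicity of a simplicial complex in a form that passes to links. We fix a coefficient field $\F$.

From now on, the empty set counts as a face. We put $|\sigma|=\dim\sigma+1$, and we identify a simplex with its vertex set. For a regular CW complex $Y$, let $C(Y)$ be the augmented cellular chain complex, graded so that a face $\sigma$ has degree $|\sigma|$. Then $C(Y*Y')\cong C(Y)\otimes C(Y')$. For a finite dimensional chain complex $C$, let $C[s]$ be $C$ with degrees raised by $s$, and set
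\[
\eta(C)=\min\{i\mid H_i(C)\ne0\}\in\Z\cup\{\infty\}.
\]
We write $\eta(Y)=\eta(C(Y))$. Thus $\eta(Y)\ge0$ always holds, and $Y$ is $a$-acyclic if and only if $\eta(Y)\ge a+2$. Long exact sequences and the K\"unneth formula give the following rules, which we will often use without comment.

\begin{lemma}
\label{rules}
\begin{enumerate}
\item If $C$ has a finite filtration whose quotients all satisfy $\eta\ge t$, then $\eta(C)\ge t$.
\item If $0\to C\to E^0\to\cdots\to E^l\to0$ is an exact sequence of chain complexes, then $\eta(C)\ge\min_j(\eta(E^j)-j)$.
\item If $C'\subset C$, then $\eta(C/C')\ge\min\{\eta(C),\eta(C')+1\}$.
\item $\eta(C\otimes C')=\eta(C)+\eta(C')$.
\end{enumerate}
\end{lemma}

For a simplicial complex $K$ and a finite set $S$, let $K-S$ be the subcomplex of faces disjoint from $S$. If $v\notin S$ is a vertex of $K$, we have an exact sequence
\begin{equation}
\label{link sequence}
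0\to C(K-S-v)\to C(K-S)\to C(\lk_Kv-S)[1]\to0.
\end{equation}

\begin{definition}
Let $m\ge0$ and $N$ be integers. A simplicial complex $K$ is \emph{of type $(m,N)$} if its faces have at most $m$ vertices and
\[
\eta(K-S)\ge\min\{m,N-|S|\}
\]
for every finite set $S$.
\end{definition}

It is enough to check this when $S$ consists of vertices of $K$. A complex of type $(m,N)$ is also of type $(m,N')$ for $N'\le N$.

\begin{lemma}
\label{link}
Let $K$ be of type $(m,N)$. If $\tau$ is a face of $K$ and $S\cap\tau=\emptyset$, then $\lk_K\tau-S$ is of type $(m-|\tau|,N-|\tau|-|S|)$.
\end{lemma}

\begin{proof}
The case $\tau=\emptyset$ is immediate, so by iteration we only need to treat the link of a vertex $v$. For $v\notin S$, \eqref{link sequence} and Lemma \ref{rules} (3) give $\eta(\lk_Kv-S)+1\ge\min\{m,N-|S|\}$. Hence $\lk_Kv$ is of type $(m-1,N-1)$.
\end{proof}

An $(m-1)$-dimensional simplicial complex $K$ is Cohen-Macaulay if $\eta(\lk_K\tau)\ge m-|\tau|$ for all faces $\tau$. We call two of its facets (maximal faces) \emph{adjacent} if they share exactly $m-1$ vertices.

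\begin{lemma}
\label{CM}
Let $K$ be of type $(m,N)$ with $1\le m\le N$. Then all facets of $K$ have $m$ vertices, $K$ is Cohen-Macaulay, and any two facets are joined by a sequence of successively adjacent facets.
\end{lemma}

\begin{proof}
By Lemma \ref{link}, $\eta(\lk_K\tau)\ge m-|\tau|$ for all $\tau$. The link of a facet has $\eta=0$, so the first two claims follow. The last claim is trivial for $m=1$. For $m\ge2$, induction applied to vertex links shows that two facets with a common vertex are joined. As $K$ is connected, any two facets are joined.
\end{proof}

The equivalence of (2) and (3) below is well known, and we include the argument for completeness. Condition (2) makes \eqref{monotone} evident.

\begin{proposition}
\label{equivalence}
For a simplicial complex $X$, $k\ge1$ and $a\ge-1$, the following are equivalent:
\begin{enumerate}
\item $X$ is $k$-complementary $a$-acyclic;
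\item $X_{a+1}$ is of type $(a+2,a+k+2)$;
\item $X_{a+1}$ is $(k+1)$-Cohen-Macaulay of dimension $a+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=a+2$. Condition (1) depends only on $X_{a+1}$, so we assume $X=X_{a+1}$. It says that if $S$ is the union of $i\le k$ pairwise disjoint non-empty faces, then $\eta(X-S)\ge m+i-|S|$. In particular, (2) implies (1).

Assume (1). We prove $\eta(X-S)\ge\min\{m,m+k-|S|\}$ for every set $S$ of vertices, by induction on $|S|$. For $|S|\le k$, this is a case of (1). Otherwise, write $S=S_0\sqcup T$ with $|S_0|=k-1$, and put $Y=X-S_0$. We need to show $\eta(Y-T)\ge m+1-|T|$. If $T$ is a face, this is again a case of (1). If not, the subcomplexes $Y-v$ for $v\in T$ cover $Y$, and we have the Mayer-Vietoris exact sequence
\[
0\to C(Y-T)\to\bigoplus_{|U|=|T|-1}C(Y-U)\to\cdots\to\bigoplus_{|U|=1}C(Y-U)\to C(Y)\to0,
\]
where $U$ ranges over subsets of $T$. By induction, $\eta(Y-U)\ge m-|U|$ for $U\ne T$. Hence Lemma \ref{rules} (2) yields
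\[
\eta(Y-T)\ge\min_{U\ne T}\bigl(m-|U|-(|T|-1-|U|)\bigr)=m+1-|T|,
\]
which proves (2).

By Lemmas \ref{link} and \ref{CM}, (2) implies (3). Conversely, every Cohen-Macaulay complex $Y$ of dimension $m-1$ satisfies $\eta(Y-T)\ge m-|T|$. This follows from \eqref{link sequence} by induction on $|T|$, since vertex links in $Y$ are Cohen-Macaulay of dimension $m-2$. If (3) holds, apply this to $Y=X-S_0$ and $T=S\setminus S_0$, where $S_0\subset S$ has $\min\{k,|S|\}$ elements. We get (2).
\end{proof}

\section{Acyclicity of a deleted join}\label{Deleted join}

In this section we bound $\eta$ for a deleted join of complexes of given types.

Let $K_1,\ldots,K_r$ be subcomplexes of a regular CW complex. Their \emph{deleted join} $D(K_1,\ldots,K_r)$ is the subcomplex of $K_1*\cdots*K_r$ whose faces are the tuples $(\sigma_1,\ldots,\sigma_r)$ of pairwise disjoint, possibly empty, faces $\sigma_i$ of $K_i$. In this section we allow $r=1$. If all $K_i$ equal $K$, we write $D_r(K)$. We will use the following form of inclusion-exclusion.

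\begin{lemma}
\label{resolution}
Let $\{Y_i\}_{i\in I}$ be a finite, linearly ordered family of subcomplexes of a regular CW complex $Y$. For $J\subset I$, let $E_J$ be the quotient of $C(Y)$ with basis the faces lying in no $Y_i$ with $i\in J$. Put $E^j=\bigoplus_{|J|=j}E_J$. Then the alternating sums of the projections form an exact sequence of chain complexes
\[
0\to C\Bigl(\bigcap_{i\in I}Y_i\Bigr)\to E^0\xrightarrow{\delta}E^1\xrightarrow{\delta}\cdots\xrightarrow{\delta}E^{|I|}\to0.
\]
\end{lemma}

\begin{proof}
As a sequence of vector spaces, $(E^*,\delta)$ is a direct sum over the faces $\rho$ of $Y$. The summand of $\rho$ is the augmented cochain complex of the full simplex on $\{i\in I\mid\rho\notin Y_i\}$. It is exact if this set is non-empty, and is a copy of $\F$ in $E^0$ otherwise.
\end{proof}

For the rest of this section, $K_1,\ldots,K_r$ are simplicial complexes with vertices in a common finite set $V$, and $K_i$ is of type $(m_i,N)$. The \emph{support} of a tuple $(\sigma_1,\ldots,\sigma_r)$ is $\sigma_1\cup\cdots\cup\sigma_r$.

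Let $B$ be the chain complex of a deleted join, say $B=C(D(K_1,\ldots,K_r))$, and let $\sigma,S\subset V$ be disjoint. We write $B(\sigma,S)$ for the subquotient of $B$ with basis the tuples whose support contains $\sigma$ and misses $S$, and we put $B(\sigma)=B(\sigma,\emptyset)$. For $u\notin\sigma$, there is an exact sequence
\begin{equation}
\label{projection}
0\to B(\sigma,\{u\})\to B(\sigma)\to B(\sigma\cup\{u\})\to0.
\end{equation}
The differential of $B(\sigma,S)$ does not change the sets $\tau_i=\sigma_i\cap\sigma$. Therefore
\begin{equation}
\label{splitting}
B(\sigma,S)\cong\bigoplus C(D(L_1,\ldots,L_r))[|\sigma|],\qquad L_i=\lk_{K_i}\tau_i-(\sigma\cup S),
\end{equation}
where the sum is over all decompositions $\sigma=\tau_1\sqcup\cdots\sqcup\tau_r$ with $\tau_i\in K_i$. By Lemma \ref{link}, $L_i$ is of type $(m_i-|\tau_i|,N-|\sigma|-|S|)$.

Next let $r\ge2$, and put $A=C(K_1)$ and $B=C(D(K_2,\ldots,K_r))$. We apply Lemma \ref{resolution} to $Y=K_1*D(K_2,\ldots,K_r)$ and the subcomplexes $Y_u$, $u\in V$, defined by the condition $u\notin\sigma_1\cap(\sigma_2\cup\cdots\cup\sigma_r)$. This gives an exact sequence
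\begin{equation}
\label{overlap}
\begin{gathered}
0\to C(D(K_1,\ldots,K_r))\to E^0\xrightarrow{\delta}\cdots\xrightarrow{\delta}E^{m_1}\to0,\\
E^j=\bigoplus_{\sigma\in K_1,\ |\sigma|=j}A(\sigma)\otimes B(\sigma).
\end{gathered}
\end{equation}
Since $A(\sigma)\cong C(\lk_{K_1}\sigma)[|\sigma|]$, Lemma \ref{link} shows
\begin{equation}
\label{A}
\eta(A(\sigma))\ge\min\{m_1,N\}.
\end{equation}
As $\eta(B(\sigma))\ge|\sigma|$ for degree reasons, we obtain a first estimate
\begin{equation}
\label{one factor}
\eta(D(K_1,\ldots,K_r))\ge\min\{m_1,N\}.
\end{equation}

The next proposition uses all factors. It will be needed only for Theorem \ref{local}, but its proof is the model for that of Proposition \ref{refined}. For $r\ge3$ copies of a simplicial sphere, compare the acyclicity lemma of Avvakumov and Karasev \cite{AK}.

\begin{proposition}
\label{half}
If $K_i$ is of type $(m_i,N)$ for $i=1,\ldots,r$, then
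\[
\eta(D(K_1,\ldots,K_r))\ge\min\Bigl\{\frac{m_1+\cdots+m_r}{2},\,N\Bigr\}.
\]
\end{proposition}

\begin{proof}
We induct on $r$, the case $r=1$ being clear. By \eqref{one factor}, we may assume $m_1<N$. Then \eqref{splitting}, \eqref{A} and the induction hypothesis show that in \eqref{overlap},
\[
\eta(E^j)-j\ge m_1+\min\Bigl\{\frac{m_2+\cdots+m_r-j}{2},\,N-j\Bigr\}.
\]
Since $j\le m_1$, the claim follows from Lemma \ref{rules} (2).
\end{proof}

The worst term in this proof is the last one, $j=m_1$. We now cancel it by reserving a vertex for the first factor. Inductions on a vertex of this kind are familiar for chessboard complexes and for deleted joins of matroids; cf.\ \cite{BLVZ,BKM}.

\begin{proposition}
\label{refined}
If $K_i$ is of type $(m_i,N)$ with $m_i\ge1$ for $i=1,\ldots,r$, then
\[
\eta(D(K_1,\ldots,K_r))\ge\min\Bigl\{\sum_{i=1}^r\frac{m_i+1}{2},\,N-r+1\Bigr\}.
\]
\end{proposition}

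\begin{proof}
Put $P=\sum_i(m_i+1)/2$ and $t=\min\{P,N-r+1\}$. We induct on $m_1+\cdots+m_r$, for all $r$ and $N$ simultaneously. The case $r=1$ holds because $m_1\ge(m_1+1)/2$. Let $r\ge2$, and order the complexes so that $m=m_1$ is the least of the $m_i$. By \eqref{one factor}, we may assume $m<N$, so Lemma \ref{CM} applies to $K_1$. Choose a vertex $v$ of $K_1$, and put
\[
D=D(K_1,\ldots,K_r),\qquad D'=D(K_1,K_2-v,\ldots,K_r-v).
\]
It suffices to show $\eta(C(D)/C(D'))\ge t$ and $\eta(D')\ge t$.

\emph{Step 1: the quotient.} The complex $C(D)/C(D')$ has a basis consisting of the tuples with $v\in\sigma_i$ for some $i\ge2$. As in \eqref{splitting}, it is a direct sum of complexes $C(D(L_1,\ldots,L_r))[1]$, where $L_i=\lk_{K_i}v$ for one index $i\ge2$ and $L_h=K_h-v$ for $h\ne i$. Here $L_i$ is of type $(m_i-1,N-1)$ and $L_h$ is of type $(m_h,N-1)$. If $m_i\ge2$, induction shows that this summand has
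\[
\eta\ge1+\min\{P-\tfrac12,\,N-r\}\ge t.
\]
If $m_i=1$, then $L_i=\{\emptyset\}$ can be omitted. Induction for the other $r-1$ factors gives
\[
\eta\ge1+\min\{P-1,\,N-r+1\}\ge t.
\]

\emph{Step 2: the lower terms for $D'$.} Consider the sequence \eqref{overlap} for $D'$, so that $A=C(K_1)$ and $B=C(D(K_2-v,\ldots,K_r-v))$. Let $\sigma,S\subset V$ be disjoint, with $|\sigma|=j\le m-1$ and $|S|\le1$. In the decomposition \eqref{splitting} of $B(\sigma,S)$, the $r-1$ factors are of type $(m_i-|\tau_i|,N-j-2)$. The minimality of $m$ gives $m_i-|\tau_i|\ge1$, so the induction hypothesis applies:
\[
\eta(B(\sigma,S))\ge j+\min\Bigl\{P-\frac{m+1+j}{2},\,N-r-j\Bigr\}.
\]
Since $j\le m-1$, it follows that
\begin{equation}
\label{B}
m+\eta(B(\sigma,S))\ge t+j.
\end{equation}
By \eqref{A} and \eqref{B}, we have $\eta(E^j)-j\ge t$ for $j\le m-1$. Let $Z$ be the kernel of $\delta\colon E^{m-1}\to E^m$. Then
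\[
0\to C(D')\to E^0\to\cdots\to E^{m-2}\to Z\to0
\]
is exact, where for $m=1$ this means $C(D')\cong Z$. So it remains to prove $\eta(Z)\ge t+m-1$.

\emph{Step 3: cancelling the last term.} For a facet $F$ of $K_1$, let $\ell(F)$ be the least number of steps through adjacent facets from $F$ to a facet containing $v$. It is finite by Lemma \ref{CM}. If $\ell(F)=0$, then $B(F)=0$, since no tuple in $B$ has $v$ in its support. Hence
\[
E^m=\bigoplus_{\ell(F)>0}F\otimes B(F).
\]
For each $F$ with $\ell(F)>0$, choose an adjacent facet $F'$ with $\ell(F')=\ell(F)-1$. Put $\rho_F=F\cap F'$, and let $u_F$ be the vertex of $F$ outside $\rho_F$.

Let $\rho$ be a face of $K_1$ with $m-1$ vertices. The complex $A(\rho)$ is spanned by $\rho$ in degree $m-1$ and by the facets containing $\rho$ in degree $m$. There is at least one such facet, and each has boundary $\pm\rho$. Thus, for a suitable sign, $z_F=F\pm F'$ is a cycle of $A(\rho_F)$. The cycles $z_F$ with $\rho_F=\rho$ are linearly independent, as one sees by considering a facet with the largest value of $\ell$ in a linear relation. Let $W_\rho\subset A(\rho)$ be their span. The differential of $A(\rho)/W_\rho$ is still onto in degree $m-1$, so
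\begin{equation}
\label{quotient}
\eta(A(\rho)/W_\rho)\ge m.
\end{equation}
Consider the subcomplex
\[
W=\bigoplus_\rho W_\rho\otimes B(\rho)=\bigoplus_{\ell(F)>0}z_F\otimes B(\rho_F)\subset E^{m-1}.
\]
For $x\in B(\rho_F)$, we have
\[
\delta(z_F\otimes x)=\pm F\otimes x_F\pm F'\otimes x_{F'},
\]
where $x_F$ and $x_{F'}$ are the images of $x$ in $B(F)$ and $B(F')$. Filter both $W$ and $E^m$ by the conditions $\ell(F)\le l$ for $l\ge0$. Then $\delta|_W$ preserves the filtrations. On the quotients it is, up to signs and a shift by $m$, the direct sum of the projections $B(\rho_F)\to B(F)$. By \eqref{projection} and the snake lemma, $\delta|_W$ is onto, and its kernel $Z\cap W$ has a filtration whose quotients are sums of complexes $B(\rho_F,\{u_F\})[m]$. So \eqref{B} gives $\eta(Z\cap W)\ge t+m-1$.

Since $\delta|_W$ is onto, we have $E^{m-1}=Z+W$, and hence
\[
Z/(Z\cap W)\cong E^{m-1}/W=\bigoplus_\rho(A(\rho)/W_\rho)\otimes B(\rho).
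\]
By \eqref{B} and \eqref{quotient}, this complex also has $\eta\ge t+m-1$. Therefore $\eta(Z)\ge t+m-1$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first pass from the deleted join of a complex to that of its skeleton, and then apply a Borsuk-Ulam type lemma.

\begin{proof}[Proof of Theorem \ref{acyclic}]
Put $m=a+2$, $N=a+k+2$ and $t=\min\{r(n+1),N-r+1\}$. We must show $\eta(D_r(X_n))\ge t$. As $n\le a+1$, we may assume $X=X_{a+1}$.

Apply Lemma \ref{resolution} to $Y=D_r(X)$ and the subcomplexes $Y_1,\ldots,Y_r$, where $Y_i$ is defined by $|\sigma_i|\le n+1$. Their intersection is $D_r(X_n)$, and $E_J$ has a basis consisting of the tuples with $|\sigma_i|\ge n+2$ for all $i\in J$. By Lemma \ref{rules} (2), it suffices to show
\[
\eta(E_J)-j\ge t\quad\text{for }j=|J|.
\]
If $j=r$, this holds because $E_J$ vanishes in degrees below $r(n+2)$. So let $j<r$.

Suppose that $X$ is simplicial. By Proposition \ref{equivalence}, it is of type $(m,N)$. Filter $E_J$ by $s=\sum_{i\in J}|\sigma_i|$. The quotients are sums of complexes $C(D_{r-j}(X-S))[s]$, where $S=\bigcup_{i\in J}\sigma_i$ has $s\ge j(n+2)$ elements. Since $X-S$ is of type $(m,N-s)$ and $(m+1)/2\ge n+1$, Proposition \ref{refined} gives
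\[
s+\eta(D_{r-j}(X-S))-j\ge s-j+\min\{(r-j)(n+1),\,N-s-(r-j)+1\}\ge t.
\]

Suppose instead that $k=r-1$. Choose $i_0\notin J$, and filter $E_J$ by $s=\sum_{i\ne i_0}|\sigma_i|$. The quotients are sums of complexes $C(X(\tau_1,\ldots,\tau_l))[s]$, where $\tau_1,\ldots,\tau_l$ are the non-empty faces among the $\sigma_i$ with $i\ne i_0$. We have $j\le l\le k$ and $\sum_h\dim\tau_h=s-l$. Hence
\[
s+\eta(X(\tau_1,\ldots,\tau_l))-j\ge s+m-(s-l)-j\ge m=N-r+1\ge t.\qedhere
\]
\end{proof}

Let $r$ be a power of a prime $p$, and let $\F=\Z/p$. Let $G$ be the elementary abelian $p$-group of order $r$. We identify $\{1,\ldots,r\}$ with $G$, so that $G$ acts on $r$-fold deleted joins by permuting the factors. We use the following result of Volovikov \cite[Lemma]{V2}: if $G$ acts without fixed points on a finite complex $Y$ and on a sphere $S^l$, and $Y$ is $l$-acyclic over $\Z/p$, then there is no $G$-map $Y\to S^l$. The next lemma is its standard consequence.

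\begin{lemma}
\label{Borsuk-Ulam}
Let $K$ be a regular CW complex, and let $Y$ be a $G$-invariant subcomplex of $D_r(K)$ with $\eta(Y)\ge(r-1)(e+1)+1$. For every continuous map $g\colon K\to\R^e$, there are a face $(\sigma_1,\ldots,\sigma_r)$ of $Y$ and points $x_i$ in the relative interior of $\sigma_i$ such that $g(x_1)=\cdots=g(x_r)$.
\end{lemma}

\begin{proof}
Consider the $G$-map
\[
Y\to(\R^{e+1})^r,\qquad t_1x_1+\cdots+t_rx_r\mapsto\bigl((t_i,t_ig(x_i))\bigr)_{i=1}^r.
\]
If it misses the diagonal, then projection and normalization give a $G$-map from $Y$ to the unit sphere in the orthogonal complement of the diagonal. This sphere has dimension $(r-1)(e+1)-1$. It has no fixed points because $G$ permutes the coordinates transitively, so neither does $Y$. This contradicts Volovikov's result. Thus some point of $Y$ satisfies $t_1=\cdots=t_r=1/r$ and $g(x_1)=\cdots=g(x_r)$, and we take the smallest face containing it.
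\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{acyclic} and the assumptions,
\[
\eta(D_r(X_n))\ge\min\{r(n+1),\,a+k-r+3\}\ge(r-1)(d+1)+1.
\]
Apply Lemma \ref{Borsuk-Ulam} with $K=X_n$, $Y=D_r(X_n)$ and $e=d$.
\end{proof}

\section{Sharpness}\label{Sharpness}

We test the hypotheses of Theorem \ref{main} on examples, which work over any field.

\begin{proposition}
If $n<d$ and $a+k=(r-1)(d+2)-2$, then there is a $k$-complementary $a$-acyclic simplicial complex whose $n$-skeleton is almost $r$-embeddable into $\R^d$.
\end{proposition}

\begin{proof}
This is the standard example. Let $X$ be the simplex with $a+k+2$ vertices. Deleting at most $k$ faces of total dimension at most $a+1$ leaves a non-empty simplex, so $X$ is $k$-complementary $a$-acyclic. Take a simplicial map $X\to\Delta^{d+1}$ sending $r-1$ vertices to each vertex. If the images of $r$ faces have a common point, they have a common vertex, so the faces are not pairwise disjoint. Finally, $X_n$ is mapped into $\Delta^{d+1}_n$, which is a proper subset of $\partial\Delta^{d+1}\cong S^d$ and hence embeds into $\R^d$.
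\end{proof}

\begin{proposition}
\label{cross-polytope}
There are complexes of the following two kinds whose $n$-skeleta embed into $\R^{2n}$:
\begin{enumerate}
\item a $3$-complementary $(2n-2)$-acyclic simplicial complex;
\item a $2$-complementary $(2n-1)$-acyclic regular CW complex.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O\cong S^{2n}$ be the boundary of the cross-polytope, that is, the join of $2n+1$ antipodal pairs of vertices. Then $O_n$ embeds into $\R^{2n}$. If a vertex set $S$ is a union of $j$ antipodal pairs, then $O-S$ is a sphere of dimension $2n-j$, and otherwise $O-S$ is a cone. Since $2n+1-j\ge\min\{2n,2n+3-2j\}$, Proposition \ref{equivalence} shows that $O$ is an example for (1).

For (2), let $X$ be obtained from $O$ by attaching a $2n$-cell along each sphere $O-\{v,-v\}$ by a homeomorphism. Then $X_n=O_n$. Delete from $X$ at most two disjoint faces of total dimension at most $2n$. If one of them is a new cell, then the other is a vertex or absent, so a vertex remains, which is all that is required. Otherwise let $S$ be their vertex set. The remaining complex is $O-S$, possibly with $2n$-cells attached. It is $(2n-1)$-acyclic unless the deleted faces are $\sigma$ and $-\sigma$ for some $\sigma$. In that case put $e=\dim\sigma$. If $e=0$, the remaining complex is a closed $2n$-cell. If $e\ge1$, it is a sphere of dimension $2n-1-e$, which is $(2n-1-2e)$-acyclic.
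\end{proof}

By \eqref{monotone} and Proposition \ref{cross-polytope} (1), for $r=2$, $d=2n$ and $a+k=2n+1$, the conclusion of Theorem \ref{main} holds for all $k$-complementary $a$-acyclic simplicial complexes if and only if $a\ge2n-1$.

For general $r$ we only have a weaker lower bound. The complex $\Delta^{a+k+1}_{a+1}$ is $k$-complementary $a$-acyclic, and if $r(a+1)<(r-1)d$, a generic affine map shows that it is almost $r$-embeddable into $\R^d$. So for $n=\lceil(r-1)d/r\rceil$, the condition $a\ge n-1$ is necessary, however large $k$ is.

\section{Chirality}

We prove Theorem \ref{chiral} by inserting Theorem \ref{acyclic} into the argument of \cite{FH} and \cite[Section 4]{KM}, which we phrase in terms of Stiefel-Whitney classes.

\begin{proof}[Proof of Theorem \ref{chiral}]
The group $\Z/2$ acts freely on $D=D_2(X_n)$. Let $\overline{D}$ be the quotient, let $\lambda$ be the associated line bundle over $\overline{D}$, and put $w=w_1(\lambda)$. By Theorem \ref{acyclic}, $D$ is $2n$-acyclic over $\Z/2$, so the Gysin sequence gives $w^{2n+1}\ne0$.

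Suppose that $f_s\colon X_n\to\R^{2n+1}$, $s\in[0,1]$, is a homotopy through embeddings with $f_1=\alpha\circ f_0$ for a reflection $\alpha$. We choose coordinates in which $\alpha$ changes the sign of the last coordinate. The maps
\[
h_s\colon D\to\R^{2n+2},\qquad t_1x_1+t_2x_2\mapsto\bigl(t_1-t_2,\,t_1f_s(x_1)-t_2f_s(x_2)\bigr)
\]
have no zeros, change sign under the involution of $D$, and satisfy $h_1=(1\times\alpha)\circ h_0$. So they define a nowhere vanishing section of the bundle
\[
\lambda^{\oplus(2n+1)}\oplus(\lambda\otimes\mu)\to\overline{D}\times S^1,
\]
where $\mu$ is the M\"obius line bundle over $S^1$. The top Stiefel-Whitney class of this bundle is $w^{2n+1}(w+w_1(\mu))$, which is non-zero by the K\"unneth formula. This is a contradiction.
\end{proof}

\section{Constraint method}

We prove Theorem \ref{local} by combining Proposition \ref{half} with the constraint method of \cite{BFZ}, in the form used in \cite[Section 5]{KM}.

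\begin{proof}[Proof of Theorem \ref{local}]
Let $\sigma$ be the given face, and put $L=(\lk_X\sigma)_{a+1}$ and $m=a+2$. By Proposition \ref{equivalence}, $L$ is of type $(m,m+k)$. The assumption $(r-2)m\ge2k-1$ says $rm/2\ge m+k-\frac12$. Since $\eta$ is an integer or $\infty$, Proposition \ref{half} gives $\eta(D_r(L))\ge m+k$.

Let $K\subset X$ be the join of the simplex $\sigma$ with $L$. Then $D_r(K)$ is the join of $D_r(L)$ with $b$ copies of an $r$-point set, so
\[
\eta(D_r(K))\ge a+b+k+2.
\]
Thus (1) follows from Lemma \ref{Borsuk-Ulam}.

For (2), put $N=(r-1)(d+2)+1$, and let $Y$ be the subcomplex of $D_r(K)$ defined by $|\sigma_1|+\cdots+|\sigma_r|\le N$. Then $\eta(Y)\ge N$. Given a continuous map $f\colon X_n\to\R^d$, extend its restriction to $K_n$ to a continuous map $\bar f\colon K\to\R^d$. Let $c\colon K\to\R$ be the distance from $K_n$. We apply Lemma \ref{Borsuk-Ulam} to $(\bar f,c)\colon K\to\R^{d+1}$, and obtain a face $(\sigma_1,\ldots,\sigma_r)$ of $Y$ and relative interior points $x_i\in\sigma_i$ with
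\[
\bar f(x_1)=\cdots=\bar f(x_r),\qquad c(x_1)=\cdots=c(x_r).
\]
Since $(r-1)d\le rn$, we have $N<r(n+2)$, so some $\sigma_i$ has at most $n+1$ vertices. Hence the common value of $c$ is zero, and every $\sigma_i$ is a face of $K_n\subset X_n$. These faces are pairwise disjoint, and their images under $f$ have a common point.
\end{proof}

\end{document}
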